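\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\df}{def}
\newcommand{\arr}[1]{\stackrel{#1}{\to}}
\newcommand{\eps}{\varepsilon}

\title{Blowup Ramsey numbers and the ground graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that every $r$-colouring of the edges of $G$ contains a monochromatic copy of $H$. The blowup Ramsey number $B(G\arr{r}H;t)$ is the least $n$ for which every $r$-colouring of the $n$-blowup of $G$ contains a monochromatic canonical copy of the $t$-blowup of $H$. Gir\~ao and Hancock proved that this number is unbounded as $G$ varies when $H$ is $3$-chromatically connected. They conjectured that the same is true, for some $r$ and $t$, whenever $H$ contains a cycle. We prove their conjecture for all $r,t\geq 2$. Hence $B(G\arr{r}H;t)$ has a bound independent of $G$ if and only if $H$ is a forest.

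Second, for every forest $F$ we show that $B(G\arr{r}F;t)\leq t^Cr^t$, where $C$ depends only on $F$ and $r$. This replaces a doubly exponential bound and solves another problem of Gir\~ao and Hancock. No base smaller than $r$ works for all forests.
\end{abstract}

\maketitle

\section{Blowup Ramsey numbers}

The notation $G\arr{r}H$ means that, however the edges of the graph $G$ are coloured with $r$ colours, some copy of $H$ is monochromatic. The \emph{$n$-blowup} $G[n]$ has an independent set $\overline v=\{v_1,\dots,v_n\}$ for each $v\in V(G)$, and all edges between $\overline u$ and $\overline v$ for each $uv\in E(G)$. A \emph{canonical} copy of $H[t]$ in $G[n]$ is formed by taking a copy of $H$ in $G$ and choosing $t$ vertices of $\overline v$ for each of its vertices $v$. When $G\arr{r}H$, the \emph{blowup Ramsey number} $B(G\arr{r}H;t)$ is the least $n$ such that a monochromatic canonical copy of $H[t]$ appears in every $r$-colouring of $E(G[n])$. We call $G$ the \emph{ground graph}.

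These numbers were first studied by Souza~\cite{Souza}, who bounded them by $c^t$ with $c=c(G,H,r)$ and conjectured that $c$ need not depend on $G$. Fox, Luo and Wigderson moved the dependence on $G$ out of the base of the exponential.

\begin{theorem}[Fox--Luo--Wigderson~\cite{FLW}]\label{thm:FLW}
If $r\geq2$ and $G\arr{r}H$, then $B(G\arr{r}H;t)\leq ab^t$ for all $t\in\mathbb N$, where $a=a(G,H,r)$ and $b=b(H,r)$.
\end{theorem}

They expected that the remaining dependence on $G$ cannot be removed, and Gir\~ao and Hancock showed that they were right. Call a graph on at least three vertices \emph{$3$-chromatically connected} if it cannot be disconnected by deleting a set of vertices which induces a bipartite graph.

\begin{theorem}[Gir\~ao--Hancock~\cite{GH}]\label{thm:GH}
Let $r\geq 2$.
\begin{enumerate}[(i)]
\item If $H$ is $3$-chromatically connected, then $B(G\arr{r}H;2)$ is unbounded as $G$ ranges over the graphs with $G\arr{r}H$.
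\item If $F$ is a forest, then $B(G\arr{r}F;t)$ is bounded by a function of $F$, $r$ and $t$.
\end{enumerate}
\end{theorem}

Part (i) covers cliques, but it does not cover any cycle of length at least four or any graph with a cut vertex. Gir\~ao and Hancock proposed that the presence of a cycle is all that matters.

\begin{conjecture}[Gir\~ao--Hancock~\cite{GH}]\label{conj:GH}
For each graph $H$ which is not a forest there are $r,t\geq2$ such that $B(G\arr{r}H;t)$ is unbounded as $G$ ranges over the graphs with $G\arr{r}H$.
\end{conjecture}

Our first main result proves the conjecture, with any number of colours and already with $t=2$.

\begin{theorem}\label{thm:cycle}
Let $H$ be a graph containing a cycle, and let $r,s\geq2$. Then there is a graph $G$ such that $G\arr{r}H$, while $G[s]$ has an $r$-colouring with no monochromatic canonical copy of $H[2]$.
\end{theorem}

If larger blowups are allowed, the ground graph can even be Ramsey for many more colours than are used on $G[s]$.

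\begin{theorem}\label{thm:many}
Let $H$ be a graph containing a cycle, and let $R,s\geq2$. Then there is a graph $G$ such that $G\arr{R}H$, while $G[s]$ has a $2$-colouring with no monochromatic canonical copy of $H[R]$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:cycle}. The one deep result that we use is the girth Ramsey theorem of Reiher and R\"odl~\cite{RR}, stated below as Theorem~\ref{thm:RR}.

We turn to forests. Gir\~ao and Hancock remark that, for trees and two colours, their proof of Theorem~\ref{thm:GH}(ii) gives the bound $2^{2^{O(t)}}$, and they ask whether $2^{O(t)}$ holds. Our second main result answers this, for every forest and every number of colours.

\begin{theorem}\label{thm:forest}
For every forest $F$ and every $r\geq2$ there is a constant $C=C(F,r)$ such that
\[
B(G\arr{r}F;t)\leq t^Cr^t
\]
for every graph $G$ with $G\arr{r}F$ and every $t\in\mathbb N$.
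\end{theorem}

For comparison, the base given in~\cite{FLW} for Theorem~\ref{thm:FLW} is $r^{(r+o(1))^{e(H)-1}}$. Later work on finding blowups in dense graphs~\cite{GHW,FWZ} gives better constants in the underlying theorem of Nikiforov, but it does not address the dependence on $G$.

The base $r$ is the smallest one that is valid for all forests, as the random colouring considered by Souza~\cite{Souza} shows. Indeed, fix a tree $T$ on $k$ vertices and a graph $G$ with $G\arr{r}T$, and let $n\leq r^{(1-1/k)t}$. In a uniformly random $r$-colouring of $G[n]$, the expected number of monochromatic canonical copies of $T[t]$ is at most
\[
v(G)^k\binom nt^kr^{1-(k-1)t^2}\leq \frac{r\,v(G)^k}{(t!)^k}.
\]
Thus $B(G\arr{r}T;t)>r^{(1-1/k)t}$ for all large $t$.

Theorem~\ref{thm:forest} is proved in Section~\ref{sec:forest}. Together, the two main results give a complete classification.

\begin{corollary}
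Let $H$ be a graph and let $r,t\geq2$. The numbers $B(G\arr{r}H;t)$, taken over all $G$ with $G\arr{r}H$, are bounded if and only if $H$ is a forest.
\end{corollary}

\subsection{Proof of Theorems~\ref{thm:cycle} and~\ref{thm:many}}\label{sec:cycle}\hfill\\
We deduce both theorems from the following statement, which turns a question about edge colourings of blowups into one about vertex colourings of an auxiliary graph.

\begin{proposition}\label{prop:main}
Let $H$ be a graph containing a cycle, let $r,R,s,t\in\mathbb N$, and let $\Gamma$ be a graph with $\chi(\Gamma)>R$. Suppose that $c_1,\dots,c_s\colon V(\Gamma)\to[r]$ are maps such that, for each $xy\in E(\Gamma)$, fewer than $t$ indices $j$ satisfy $c_j(x)=c_j(y)$. Then there is a graph $G$ such that $G\arr{R}H$, while $G[s]$ has an $r$-colouring with no monochromatic canonical copy of $H[t]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
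Let $\Gamma$ be the complete join of $K_{r-2}$ and an odd cycle with at least $s$ edges, so that $\chi(\Gamma)=r+1$. For $j\in[s]$, let $c_j$ be a proper $r$-colouring of the graph obtained from $\Gamma$ by deleting the $j$th edge of the cycle. Each edge of $\Gamma$ is monochromatic under at most one $c_j$. Apply Proposition~\ref{prop:main} with $R=r$ and $t=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\Gamma$ be the Kneser graph whose vertices are the $s$-subsets of $[2s+R-1]$, two sets being adjacent if they are disjoint. Lov\'asz~\cite{Lov} proved that $\chi(\Gamma)=R+1$. For $j\in[s]$, put $c_j(x)=1$ if $j\in x$ and $c_j(x)=2$ otherwise. If $x$ and $y$ are disjoint, then $c_j(x)=c_j(y)$ only when $j\notin x\cup y$, and there are at most $R-1$ such $j$. Apply Proposition~\ref{prop:main} with $r=2$ and $t=R$.
\end{proof}

We now state the tools needed for the proposition. A family of copies of a graph $J$ is a \emph{forest of copies} if it can be listed as $J_1,\dots,J_m$ so that, for each $j\geq2$, the set $V(J_j)\cap\bigcup_{i<j}V(J_i)$ either has at most one element, or is an edge both of $J_j$ and of some $J_i$ with $i<j$.

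\begin{theorem}[Reiher--R\"odl, Theorem 1.7 of~\cite{RR}]\label{thm:RR}
For every graph $J$ and all $R,g\in\mathbb N$ there are a graph $J^*$ and a family $\mathcal J$ of induced copies of $J$ in $J^*$ with the following properties.
\begin{enumerate}[(a)]
\item In every $R$-colouring of $E(J^*)$, some member of $\mathcal J$ is monochromatic.
\item For every $\mathcal N\subseteq\mathcal J$ with $2\leq|\mathcal N|\leq g$ there is $\mathcal X\subseteq\mathcal J$ with $|\mathcal X|\leq|\mathcal N|-2$ such that $\mathcal N\cup\mathcal X$ is a forest of copies.
\end{enumerate}
\end{theorem}

A \emph{cycle of length $\ell\geq2$} in a hypergraph consists of distinct edges $E_1,\dots,E_\ell$ and distinct vertices $z_1,\dots,z_\ell$ with $z_i\in E_i\cap E_{i+1}$, indices being taken modulo $\ell$. If there is no cycle of length at most $g$, then any $g$ or fewer edges can be listed so that each meets the union of the earlier ones in at most one vertex, since their incidence graph is a forest. The next lemma is a form of the ordering lemma of Ne\v set\v ril and R\"odl~\cite{NR}, and we recall its short proof.

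\begin{lemma}\label{lem:order}
For all $N,g\geq2$ there are an $N$-uniform hypergraph $(X,\mathcal E)$, with no isolated vertices and no cycle of length at most $g$, and bijections $b_E\colon[N]\to E$ for $E\in\mathcal E$, such that every linear order of $X$ makes some $b_E$ increasing.
\end{lemma}

\begin{proof}
Let $n$ be large, and choose each $N$-subset of $[n]$ independently with probability $n^{1+1/g-N}$. The expected number of edges is $\Theta(n^{1+1/g})$, and the expected number of cycles of length at most $g$ is $O(n)$. Deleting an edge from each such cycle, we obtain a hypergraph with $\Omega(n^{1+1/g})$ edges and no short cycle. Discard its isolated vertices and choose the $b_E$ independently and uniformly. The probability that some order makes no $b_E$ increasing is at most $n!\,(1-1/N!)^{|\mathcal E|}<1$.
\end{proof}

Here is the plan for Proposition~\ref{prop:main}. We order the vertices of $G$ and label its edges with vertices of $\Gamma$. The $j$th vertex in the blowup of $w$ will use $c_j$ to colour its edges to earlier parts. (Giving the $s$ clones of a vertex $s$ different colourings is an idea from~\cite{GH}, where it is done at a single vertex.) If two edges going back from $w$ have adjacent labels, then fewer than $t$ clones of $w$ give them the same colour. So we want such a pair of edges in every copy of $H$. The difficulty is that gluing copies of $H$ together may create unintended new copies. In Stage 1 we identify subgraphs of $H$ which are never created in this way. In Stage 2 we build $G$ while keeping control of these subgraphs, and in Stage 3 we colour $G[s]$.

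For the rest of this subsection, fix $H$, $\Gamma$ and the other data of Proposition~\ref{prop:main}, and put $h=v(H)$.

\medskip
{\bf Stage 1: the densest parts of $H$.}

Let $\rho$ be the \emph{$2$-density} of $H$, that is, the maximum of $(e(K)-1)/(v(K)-2)$ over all $K\subseteq H$ with $v(K)\geq3$. As $H$ contains a cycle, $\rho>1$. Define the \emph{defect} of any graph $K$ by
\[
\df(K)=\rho\,(v(K)-2)+1-e(K).
\]
A single edge, a single vertex and the graph with no vertices have defects $0$, $1-\rho$ and $1-2\rho$ respectively. Moreover,
\begin{equation}\label{eq:modular}
\df(K_1\cup K_2)+\df(K_1\cap K_2)=\df(K_1)+\df(K_2)
\end{equation}
for any two graphs $K_1$ and $K_2$.

Call a graph \emph{sparse} if all its subgraphs with at least two vertices have non-negative defect. A \emph{brick} is a sparse graph with at least three vertices and defect $0$, all of whose proper subgraphs with at least three vertices have positive defect. (These are the strictly $2$-balanced graphs of $2$-density $\rho$, familiar from the Ramsey theory of random graphs.) By the choice of $\rho$, the graph $H$ is sparse and contains a brick. Every brick has minimum degree at least $2$, since deleting a vertex of degree at most $1$ lowers the defect by at least $\rho-1>0$.

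We say that $J_1\cup J_2$ is a \emph{gluing} of $J_1$ and $J_2$ if $V(J_1)\cap V(J_2)$ has at most one element or is an edge of both graphs.

\begin{lemma}\label{lem:glue}
A gluing of two sparse graphs $J_1$ and $J_2$ is sparse, and each brick in it is contained in $J_1$ or in $J_2$.
\end{lemma}

\begin{proof}
Let $K\subseteq J_1\cup J_2$ be contained in neither $J_1$ nor $J_2$. We must show that $\df(K)\geq0$ and that $K$ is not a brick. If $J_1$ and $J_2$ share an edge and both its ends lie in $K$, let $K^+$ be $K$ together with this edge. Otherwise let $K^+=K$. Put $K_i=K^+\cap J_i$ and $I=K_1\cap K_2$. Both $J_1$ and $J_2$ are induced subgraphs of their union, so each $K_i$ has a vertex outside $I$. We apply~\eqref{eq:modular} in each of three cases.

If $I$ has no vertices, then $\df(K)\geq2(1-\rho)-(1-2\rho)=1$. If $I$ is a single vertex, then $\df(K)\geq\rho-1>0$. Otherwise $I$ is an edge, and
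\[
\df(K)\geq\df(K^+)=\df(K_1)+\df(K_2)\geq0.
\]
If equality holds throughout, then $K=K^+$, and $K_1$ is a proper subgraph of $K$ with at least three vertices and defect $0$. So $K$ is not a brick.
\end{proof}

Fix any linear order of $V(H)$.

\begin{lemma}\label{lem:split}
There is a partition $E(H)=E_1\cup E_2$ such that, in every brick $A\subseteq H$, the last vertex of $A$ is incident both to an edge of $E(A)\cap E_1$ and to an edge of $E(A)\cap E_2$.
\end{lemma}

\begin{proof}
We first show that the bricks in $H$ can be listed so that each has at most one edge in the union of the earlier ones. Form an auxiliary graph on the bricks by joining two of them when they share an edge. Bricks in different components are edge-disjoint, so it is enough to deal with one component. List its members as $A_1,A_2,\dots$ so that each $A_j$ with $j\geq2$ shares an edge with $U_{j-1}$, where $U_j=A_1\cup\dots\cup A_j$.

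We prove by induction that $\df(U_j)=0$ and that $A_1,\dots,A_j$ are the only bricks in $U_j$. This is clear for $j=1$. For $j\geq2$, put $I=U_{j-1}\cap A_j$. By~\eqref{eq:modular} we have $\df(U_j)+\df(I)=0$. Both terms are non-negative since $H$ is sparse, so both vanish. By induction $A_j\not\subseteq U_{j-1}$, so $I$ is a proper subgraph of the brick $A_j$. Hence $I$ has only two vertices and is a single edge. Thus $U_j$ is a gluing of $U_{j-1}$ and $A_j$, and Lemma~\ref{lem:glue} completes the induction. We have also seen that $A_j$ has just one edge in $U_{j-1}$, so the required list exists.

Now go through the list, placing the edges of each brick into $E_1$ or $E_2$. When we reach a brick, its last vertex lies on at least two of its edges, and at most one of these has already been placed. We can therefore make both classes appear at that vertex. Edges lying in no brick are placed arbitrarily.
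\end{proof}

{\bf Stage 2: building $G$.}

A \emph{labelled graph} is a graph with a linear order on its vertices and a label from $V(\Gamma)$ on each edge. Subgraphs inherit the order and the labels, and copies of labelled graphs must preserve both. A \emph{fork} is a pair of edges $uw,u'w$ such that $u,u'<w$ and the two labels are adjacent in $\Gamma$. We call a labelled graph \emph{admissible} if
\begin{itemize}
\item each of its subgraphs with at most $h$ vertices is sparse, and
\item each brick in it with at most $h$ vertices contains a fork.
\end{itemize}
A labelled graph is admissible if and only if all its subgraphs with at most $h$ vertices are. By applying Lemma~\ref{lem:glue} to the subgraphs induced on sets of at most $h$ vertices, we see that
\begin{equation}\label{eq:glue}
\text{\emph{a labelled graph which is a gluing of two admissible subgraphs is admissible.}}
\end{equation}

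The next lemma makes one label monochromatic without losing admissibility. Repeated applications of Theorem~\ref{thm:RR} to graphs with several classes of edges also appear in~\cite{BMRRSS}.

\begin{lemma}\label{lem:onelabel}
Let $P$ be an admissible labelled graph and let $x\in V(\Gamma)$. Then there is an admissible labelled graph $P'$ such that every $R$-colouring of $E(P')$ contains a copy of $P$ in which all edges labelled $x$ have the same colour.
\end{lemma}

\begin{proof}
By~\eqref{eq:glue} we may attach pendant edges labelled $x$, and so assume that every vertex of $P$ lies on such an edge. Identify $V(P)$ with $[N]$, respecting the order. Let $Q$ be the spanning subgraph of $P$ formed by the edges labelled $x$. It contains no fork, as $\Gamma$ has no loops, and hence no brick with at most $h$ vertices. It follows that $Q$ remains admissible under \emph{every} reordering of its vertices.

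Apply Lemma~\ref{lem:order} with $g=h^2$, and let $J$ be the graph $\bigcup_{E\in\mathcal E}b_E(Q)$ on $X$. Distinct members of $\mathcal E$ share at most one vertex, so each $E$ induces exactly $b_E(Q)$ in $J$.

Given any linear order of $X$, we form a labelled graph $J^+$ as follows. Label all edges of $J$ with $x$, choose one $E\in\mathcal E$ for which $b_E$ is increasing, and add the remaining edges of $b_E(P)$ with their labels. Then $J^+$ contains a copy of $P$ whose edges labelled $x$ all belong to $J$. Moreover, $J^+$ is admissible. To see this, note that $J^+$ is the union of the admissible pieces $b_E(P)$ and $b_{E'}(Q)$ for $E'\neq E$. A subgraph with at most $h$ vertices is covered by at most $h+\binom h2\leq g$ pieces. These can be listed so that each meets the union of the earlier ones in at most one vertex, and so their union is admissible by~\eqref{eq:glue}.

Now apply Theorem~\ref{thm:RR} to $J$, $R$ and $g$, obtaining $J^*$ and $\mathcal J$. Order $V(J^*)$ arbitrarily. For each $L\in\mathcal J$, fix an isomorphism between $L$ and $J$, and use the order inherited from $J^*$ to form $L^+$ as above. Set
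\[
P'=\bigcup_{L\in\mathcal J}L^+.
\]
By Theorem~\ref{thm:RR}(b) with $|\mathcal N|=2$, a pair of vertices lying in two members of $\mathcal J$ is an edge of both. Such a pair is labelled $x$ in both, so the labels of $P'$ are well defined.

Every subgraph of $P'$ with at most $h$ vertices lies in $\bigcup_{L\in\mathcal N}L^+$ for some $\mathcal N\subseteq\mathcal J$ with $|\mathcal N|\leq g$. By Theorem~\ref{thm:RR}(b), the family $\mathcal N$ is contained in a forest of copies $L_1,\dots,L_m\in\mathcal J$, listed as in the definition. (This is trivial if $|\mathcal N|=1$.) Since $L_j^+$ contains $L_j$ and has the same vertex set, each $L_1^+\cup\dots\cup L_j^+$ is a gluing of $L_1^+\cup\dots\cup L_{j-1}^+$ and $L_j^+$. By~\eqref{eq:glue} the whole union is admissible. Hence $P'$ is admissible.

Finally, an $R$-colouring of $E(P')$ colours the edges of all members of $\mathcal J$. By Theorem~\ref{thm:RR}(a), some $L\in\mathcal J$ is monochromatic, and then $L^+$ contains the required copy of $P$.
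\end{proof}

For each edge $xy$ of $\Gamma$, let $H_{xy}$ be the labelled graph obtained from $H$ by giving one class of the partition in Lemma~\ref{lem:split} the label $x$ and the other the label $y$. Every brick in $H_{xy}$ has a fork at its last vertex, so $H_{xy}$ is admissible. Let $P_0$ be the disjoint union of the graphs $H_{xy}$, with any order extending their orders. By~\eqref{eq:glue}, $P_0$ is admissible.

Write $V(\Gamma)=\{x_1,\dots,x_m\}$. For $i=1,\dots,m$, obtain $P_i$ by applying Lemma~\ref{lem:onelabel} to $P_{i-1}$ and $x_i$. Our ground graph is the admissible graph $G=P_m$.

\begin{claim}\label{claim:ramsey}
We have $G\arr{R}H$.
\end{claim}

\begin{proof}
Take any $R$-colouring of $E(G)$. There is a copy of $P_{m-1}$ in which the edges labelled $x_m$ have one colour. Inside it there is a copy of $P_{m-2}$ in which the edges labelled $x_{m-1}$ also have one colour, and so on. We arrive at a copy of $P_0$ in which the colour of an edge depends only on its label. This defines an $R$-colouring of $V(\Gamma)$, where labels that do not occur are coloured arbitrarily. As $\chi(\Gamma)>R$, some adjacent $x$ and $y$ receive the same colour. The corresponding copy of $H_{xy}$ is monochromatic.
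\end{proof}

{\bf Stage 3: colouring $G[s]$.}

For each edge $uw$ of $G$ with $u<w$ and label $x$, and for all $i,j\in[s]$, give the edge $u_iw_j$ of $G[s]$ the colour $c_j(x)$.

Suppose that this colouring contains a monochromatic canonical copy of $H[t]$. The underlying copy of $H$ in $G$ contains a brick with at most $h$ vertices. Since $G$ is admissible, this brick contains a fork $uw,u'w$, with labels $x$ and $y$, say. Let $w_j$ be any of the $t$ vertices of $\overline w$ used by the copy of $H[t]$. The copy contains an edge from $w_j$ to $\overline u$, of colour $c_j(x)$, and an edge from $w_j$ to $\overline{u'}$, of colour $c_j(y)$. So $c_j(x)=c_j(y)$ for $t$ different indices $j$, which is impossible as $xy\in E(\Gamma)$. Together with Claim~\ref{claim:ramsey}, this proves Proposition~\ref{prop:main}.\qed

\subsection{Proof of Theorem~\ref{thm:forest}}\label{sec:forest}\hfill\\
Throughout this subsection $F$ is a forest on $k$ vertices, with a root chosen in each component. For a non-root vertex $w$, let $w^-$ be its parent and let $F_w$ be the subtree formed by $w$ and its descendants. An \emph{embedding} is an injective homomorphism.

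The proof has two parts. First we find a copy of $F$ in $G$, a colour, and large subsets of the corresponding parts of $G[n]$, such that all degrees from a parent set to a child set are nearly a $1/r$ proportion or more in that colour. This is the only place where $G$ plays a role. Then we embed $F[t]$ from the roots downwards, paying the factor $r^t$ only once in each part.

As in~\cite{GH}, the first part repeatedly shrinks the sets $\overline v$, and the point is to bound the number of times that this happens to any one of them. We do this in such a way that each shrinking costs only a factor $\eps$. Each $v$ records a bounded list of subtrees of $G$ which can stand in for all the others. This is the method of representative families (see Monien~\cite{Mon}), and it rests on the skew version of Bollob\'as's set-pair inequality.

\begin{theorem}[Frankl~\cite{Fra}]\label{thm:skew}
Let $T_1,\dots,T_m$ be sets of size $a$ and let $Z_1,\dots,Z_m$ be sets of size $b$. If $T_i\cap Z_i=\emptyset$ for all $i$, and $T_i\cap Z_j\neq\emptyset$ for all $i<j$, then $m\leq\binom{a+b}{a}$.
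\end{theorem}

Given $\eps>0$ and an $r$-colouring of $G[n]$, we say that a vertex is \emph{$i$-dense} to a set $W$ if it sends at least $(1/r-\eps)|W|$ edges of colour $i$ to $W$. A set is $i$-dense to $W$ if all its vertices are.

\begin{lemma}\label{lem:select}
Let $G\arr{r}F$, let $0<\eps<1/r$, and put $K=rk2^k$. For every $r$-colouring of $E(G[n])$ there are a colour $i$, an embedding $\varphi$ of $F$ in $G$, and sets $W_u\subseteq\overline{\varphi(u)}$ of size at least $\eps^Kn$ for $u\in V(F)$, such that $W_{w^-}$ is $i$-dense to $W_w$ for every non-root $w$.
\end{lemma}

\begin{proof}
Let $v\in V(G)$, let $i\in[r]$, and let $w$ be a non-root vertex of $F$. A \emph{$(v,i,w)$-branch} consists of
\begin{itemize}
\item an embedding $\psi$ of the tree $F_w+w^-w$ in $G$ with $\psi(w^-)=v$, and
\item sets $W_u\subseteq\overline{\psi(u)}$ of size at least $\eps^Kn$ for $u\in V(F_w)$, such that $W_{u^-}$ is $i$-dense to $W_u$ for all $u\in V(F_w)\setminus\{w\}$.
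\end{itemize}
The \emph{trace} of the branch is $\psi(V(F_w))$. Its \emph{support} is the set of vertices of $\overline v$ which are $i$-dense to $W_w$.

\begin{claim}\label{claim:represent}
For each $v\in V(G)$ there is a set $U_v\subseteq\overline v$ of size at least $\eps^Kn$ with the following property for all $i$ and $w$. Suppose that $Z$ is a set of $k-v(F_w)$ vertices of $G$, and that some $(v,i,w)$-branch has trace disjoint from $Z$ and support containing at least $\eps|U_v|$ vertices of $U_v$. Then some $(v,i,w)$-branch has trace disjoint from $Z$ and support containing all of $U_v$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:represent}]
Start with $U=\overline v$. As long as $U$ fails to have the property, choose $i$, $w$, a set $Z$ and a branch which witness the failure, and replace $U$ by its intersection with the support of this branch. Each step keeps at least an $\eps$ proportion of $U$.

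Consider the steps which use a given pair $(i,w)$. Let $T_1,T_2,\dots$ be the traces and $Z_1,Z_2,\dots$ the sets chosen in these steps, in order. Then $T_a\cap Z_a=\emptyset$ for all $a$. If $a<b$, then at the time that $Z_b$ is chosen, the support of the $a$th branch contains all of $U$. Since $Z_b$ witnesses a failure, $T_a\cap Z_b\neq\emptyset$. By Theorem~\ref{thm:skew}, at most $2^k$ steps use $(i,w)$. The process therefore stops after at most $K$ steps, and we let $U_v$ be the final set.
\end{proof}

Colour each edge $vv'$ of $G$ with a colour that is most frequent between $U_v$ and $U_{v'}$. As $G\arr{r}F$, there is an embedding $\varphi_0$ of $F$ in $G$ whose edges all have the same colour, say $i$.

Starting from $\varphi=\varphi_0$, we treat the non-root vertices of $F$ one by one, each after all its children. Roots are never treated. We maintain the following two properties.
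\begin{enumerate}[(a)]
\item The map $\varphi$ is an embedding of $F$ in $G$ which agrees with $\varphi_0$ at all untreated vertices.
\item If $w$ is treated and $w^-$ is not, then the restriction of $\varphi$ to $F_w+w^-w$, together with sets $W_u$ chosen for $u\in V(F_w)$, is a $(\varphi(w^-),i,w)$-branch whose support contains $U_{\varphi(w^-)}$.
\end{enumerate}

Let $w$ be the next vertex to be treated. Put $v=\varphi(w^-)$ and, provisionally, $W_w=U_{\varphi(w)}$. By (b) for the children of $w$, the restriction of $\varphi$ to $F_w+w^-w$ and the sets $W_u$ form a $(v,i,w)$-branch. By (a), colour $i$ has density at least $1/r$ between $U_v$ and $W_w$. If a proportion $\theta$ of $U_v$ lies in the support of the branch, then $1/r\leq\theta+(1/r-\eps)$, so $\theta\geq\eps$.

We may thus apply Claim~\ref{claim:represent} with $Z=\varphi(V(F)\setminus V(F_w))$. It gives a $(v,i,w)$-branch whose trace avoids $Z$ and whose support contains $U_v$. Use this branch to redefine $\varphi(u)$ and $W_u$ for all $u\in V(F_w)$. The map $\varphi$ is still an embedding, because the new trace avoids $Z$. Nothing has changed outside $F_w$, so (a) and (b) hold once $w$ is declared treated.

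When all non-root vertices have been treated, put $W_u=U_{\varphi(u)}$ for each root $u$. The lemma now follows from (b).
\end{proof}

For the second part we need $t$ vertices which have many common neighbours in several sets at once. For a single set this follows by convexity, but different sets might favour different $t$-tuples. We first pass to subsets maximising a potential that rewards both size and surplus degree; similar potentials are used in~\cite{GNNW,FWZ}. We then apply dependent random choice (see~\cite{FS}).

\begin{lemma}\label{lem:common}
For all $d\geq1$ and $r\geq2$ there is $C_0=C_0(d,r)$ such that the following holds for every $t\geq2$, with $\eps=1/(4rt)$. Let $W,X_1,\dots,X_d$ be disjoint non-empty sets of vertices in a graph, with $|W|\geq t^{C_0}$. Suppose that every vertex of $W$ has at least $(1/r-\eps)|X_j|$ neighbours in $X_j$, for each $j\in[d]$. Then some $t$ vertices of $W$ have at least $t^{-C_0}r^{-t}|X_j|$ common neighbours in $X_j$, for each $j\in[d]$.
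\end{lemma}

\begin{proof}
Put
\[
p=\frac1r-2\eps=\frac1r\Bigl(1-\frac1{2t}\Bigr),\qquad \kappa=(2r)^{-d},\qquad D=1+\frac{d2^{d+2}}{\kappa}.
\]
Then $p^d\geq\kappa$, and $p^t\geq r^{-t}/2$ by Bernoulli's inequality. For non-empty sets $W'\subseteq W$ and $X_j'\subseteq X_j$, write
\[
\sigma_j=\min_{x\in W'}\frac{|N(x)\cap X_j'|}{|X_j'|}-p .
\]
Among all choices of $W',X_1',\dots,X_d'$ for which every $\sigma_j$ is positive, fix one which maximises
\[
|W'|\prod_{j=1}^d|X_j'|\,\sigma_j^D.
\]
The original sets form such a choice, with every $\sigma_j\geq\eps$, and we always have $\sigma_j\leq1$. Hence
\begin{equation}\label{eq:sizes}
|W'|\geq\eps^{dD}|W|\qquad\text{and}\qquad|X_j'|\geq\eps^{dD}|X_j|\quad\text{for all }j.
\end{equation}

\begin{claim}\label{claim:regular}
Let $Y\subseteq W'$ with $|Y|\geq\kappa|W'|$, and let $j\in[d]$. Then the proportion of vertices of $X_j'$ with fewer than $p|Y|$ neighbours in $Y$ is at most $1/(d2^{d+2})$.
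\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:regular}]
Let $Z$ be the set of vertices of $X_j'$ with at least $p|Y|$ neighbours in $Y$, and put $\beta=|Z|/|X_j'|$. We have
\[
e(Y,Z)\geq(p+\sigma_j)|Y||X_j'|-p|Y||X_j'\setminus Z|=p|Y||Z|+\sigma_j|Y||X_j'|.
\]
So $Z$ is non-empty, and the function
\[
f(x)=\frac1{\sigma_j}\Bigl(\frac{|N(x)\cap Z|}{|Z|}-p\Bigr)
\]
has average at least $1/\beta$ on $Y$.

For $\lambda\geq1$, let $Y_\lambda=\{x\in Y:f(x)\geq\lambda\}$. If $Y_\lambda$ is non-empty, then replacing $W'$ by $Y_\lambda$ and $X_j'$ by $Z$ multiplies $\sigma_j$ by at least $\lambda$ and does not decrease any other $\sigma_\ell$. By maximality, $|Y_\lambda|\beta\lambda^D\leq|W'|\leq|Y|/\kappa$. Therefore
\[
\frac1\beta\leq1+\int_1^\infty\frac{|Y_\lambda|}{|Y|}\,d\lambda\leq1+\frac1{\kappa\beta(D-1)}.
\]
This rearranges to $1-\beta\leq1/(\kappa(D-1))=1/(d2^{d+2})$.
\end{proof}

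Choose $a_j\in X_j'$ for $j\in[d]$, uniformly and independently. For $I\subseteq[d]$, let $Y_I$ be the set of vertices of $W'$ adjacent to every $a_j$ with $j\in I$. Let $\mathcal A$ be the event that
\[
|Y_{I\cup\{j\}}|\geq p|Y_I|\qquad\text{for all }I\subseteq[d]\text{ and }j\in[d]\setminus I.
\]
If $\mathcal A$ fails, then a violating pair $(I,j)$ with $|I|$ least satisfies $|Y_I|\geq p^{|I|}|W'|\geq\kappa|W'|$. For each fixed pair $(I,j)$, the vertex $a_j$ is independent of $Y_I$. Claim~\ref{claim:regular} and a union bound over at most $d2^d$ pairs now show that $\mathcal A$ fails with probability at most $1/4$.

Put $Y=Y_{[d]}$. When $\mathcal A$ holds, choose $x_1,\dots,x_t\in Y$ uniformly and independently. In this case $|Y|\geq\kappa\eps^{dD}t^{C_0}$ by~\eqref{eq:sizes}. Since $1/\eps=4rt\leq t^{3+\log_2r}$, we can take $C_0$ large enough in terms of $d$ and $r$ that $|Y|\geq2t^2$. Then the probability that $\mathcal A$ holds and the $x_i$ are not distinct is at most $1/4$.

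Let $\eta=p^t/(4d)$, and call a $t$-tuple of vertices \emph{$j$-poor} if it has fewer than $\eta|X_j'|$ common neighbours in $X_j'$. Fix $j$, condition on all $a_\ell$ with $\ell\neq j$, and put $Y'=Y_{[d]\setminus\{j\}}$. A $j$-poor tuple from $Y'$ lies in $Y$ only if $a_j$ is one of its common neighbours. So the expected number of $j$-poor tuples from $Y$ is at most $\eta|Y'|^t$. On $\mathcal A$ we have $|Y|^t\geq p^t|Y'|^t>0$. It follows that
\[
\mathbb P\bigl(\mathcal A\text{ holds and }(x_1,\dots,x_t)\text{ is $j$-poor}\bigr)\leq\frac{\eta}{p^t}=\frac1{4d}.
\]

Thus, with probability at least $1/4$, we obtain $t$ distinct vertices which are not $j$-poor for any $j$. By~\eqref{eq:sizes}, the number of their common neighbours in $X_j$ is at least
\[
\eta|X_j'|\geq\frac{\eps^{dD}}{8d}\,r^{-t}|X_j|\geq t^{-C_0}r^{-t}|X_j|,
\]
provided again that $C_0$ is large enough in terms of $d$ and $r$.
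\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
The case $t=1$ is trivial, so let $t\geq2$. Put $\eps=1/(4rt)$ and $K=rk2^k$, and let $C_1\geq1$ be an integer which is at least $C_0(d,r)$ for all $d\in[k]$. Set
\[
n=(4rt)^Kt^{2C_1}r^t,
\]
which is at most $t^Cr^t$ for a suitable $C=C(F,r)$. Given an $r$-colouring of $E(G[n])$, take $i$, $\varphi$ and the sets $W_u$ from Lemma~\ref{lem:select}. Each $W_u$ has size at least $t^{2C_1}r^t$.

Working from the roots downwards, we choose sets $S_u\subseteq Y_u\subseteq W_u$ with $|S_u|=t$ and $|Y_u|\geq t^{C_1}$, such that all edges between $S_{w^-}$ and $Y_w$ have colour $i$ for every non-root $w$. For a root $u$ put $Y_u=W_u$. Now suppose that $Y_u$ has been chosen. If $u$ has no children, let $S_u$ be any $t$-subset of $Y_u$. Otherwise, let its children be $w_1,\dots,w_d$, and apply Lemma~\ref{lem:common} to $Y_u,W_{w_1},\dots,W_{w_d}$ in the graph of colour $i$. We obtain a $t$-set $S_u\subseteq Y_u$ whose common neighbourhood in colour $i$ inside each $W_{w_j}$ has size at least
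\[
t^{-C_1}r^{-t}|W_{w_j}|\geq t^{C_1}.
\]
We take this common neighbourhood to be $Y_{w_j}$.

At the end, the sets $S_u\subseteq\overline{\varphi(u)}$ form a canonical copy of $F[t]$ in colour $i$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:cycle} and~\ref{thm:forest} settle which blowup Ramsey numbers depend on the ground graph. We close with some comments on the limits of these results.

In Theorem~\ref{thm:many}, the size of the forbidden blowup has to grow with $R$. To see this, fix $H$ and $t$. Choose $s$ so that every $2$-colouring of the pairs from $[s]$ has a monochromatic set of size $t\,v(H)$, and suppose that $G\arr{R}H$ with $R=2^{s^2}$. Given a $2$-colouring of $G[s]$, order $V(G)$ and assign to each edge $uw$ with $u<w$ the matrix whose $(i,j)$ entry is the colour of $u_iw_j$. Some copy of $H$ has the same matrix on all its edges. Choose $t\,v(H)$ indices on which this matrix is constant above the diagonal, and hand them out in consecutive blocks of size $t$ to the vertices of the copy, in order. This gives a monochromatic canonical copy of $H[t]$.

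Theorem~\ref{thm:forest} does not determine the exponential growth rate for an individual forest. If $F$ has an edge, then $B(G\arr{r}F;t)$ is at least the $r$-colour bipartite Ramsey number of $K_{t,t}$, because a colouring of $K_{n,n}$ with no monochromatic $K_{t,t}$ can be repeated on every edge of $G$. Lowering the base for even one such forest would therefore give an exponential improvement for bipartite Ramsey numbers. For two colours, the best upper bound on those numbers that we know of is $O(2^t)$, due to Mubayi~\cite{Mub} (see also Person~\cite{Per}).

The ground graphs in Theorem~\ref{thm:cycle} are extremely large in terms of $s$, and we do not know how small they can be.

\begin{problem}
Let $H$ contain a cycle and let $r\geq2$. Is there $c>0$ such that $B(G\arr{r}H;2)\geq v(G)^c$ for infinitely many graphs $G$ with $G\arr{r}H$?
\end{problem}

Finally, the word `canonical' cannot be removed from Theorem~\ref{thm:cycle} when $H$ is bipartite, since $K_{s,s}\arr{r}H[t]$ for all large $s$. This obstacle disappears for other graphs.

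\begin{problem}
Let $H$ be non-bipartite and let $r\geq2$. Is there $t$ such that, for every $s$, some graph $G$ with $G\arr{r}H$ has an $r$-colouring of $G[s]$ with no monochromatic copy of $H[t]$, canonical or not?
\end{problem}

\end{document}
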